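\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{quest}[prop]{Question}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kb}{\overline{k}}
\newcommand{\cM}{\mathcal{M}}
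\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mss}{\mathcal{M}^{ss}}
\newcommand{\Mgs}{\mathcal{M}^{gs}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\title{Rational points of quiver moduli spaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all rational points of the moduli spaces of semistable representations of a quiver with relations over an arbitrary field $k$. Under direct sum, they form a free commutative monoid with one generator for each stable $k$-representation. This extends a theorem of Hoskins and Schaffhauser on geometrically stable points over perfect fields. For a quiver with $n$ vertices and no relations, we determine which division algebras occur in each dimension whenever $|k|\geq 2n+2$; in particular, we compute the image of their type map. For acyclic quivers, Frobenius splitting gives a sufficient condition for the existence of stable points that applies to every field. Over $\F_2$, such points need not exist in general.
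\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q=(V,A,h,t)$ be a finite quiver, $k$ a field and $\theta\in\Z^V$ a stability parameter. For each dimension vector $d$ with $\theta(d)=0$, King's construction \cite{King} gives a moduli space $\Mss_d$ of $\theta$-semistable representations, with an open subspace $\Mgs_d$ of geometrically stable ones. The $\kb$-points of $\Mss_d$ are the isomorphism classes of polystable $\kb$-representations, but a $k$-point need not come from a $k$-representation.

When $k$ is perfect, Hoskins and Schaffhauser measure this discrepancy on the geometrically stable locus by a \emph{type map} $\cT:\Mgs_d(k)\to\Br(k)$. They prove that the fibre over a central division algebra $D$ in the image of $\cT$ consists of the geometrically stable representations of $Q$ over $D$, and that $\ind(D)$ divides $d$ \cite[Theorems 1.1 and 1.2]{HS}. This leaves aside imperfect fields and strictly semistable points. It also leaves the index set of the decomposition undetermined, and they ask for it in \cite[Question 1.5]{HS}.

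In this paper, we describe all of $\Mss_d(k)$ for every field $k$. We then determine the index set for every field with at least $2|V|+2$ elements. This bound does not depend on $d$, on $\theta$ or on the arrows of $Q$.

\subsection{The rational locus of the semistable moduli space}

Our first result allows relations: we fix a two-sided ideal $I\subset kQ$ and consider only representations annihilated by $I$. Direct sum makes
\[\cM(k):=\bigsqcup_{\theta(d)=0}\Mss_d(k)\]
into a commutative monoid, in which each semistable $k$-representation $W$ has a class $[W]$.

Let $p$ be the characteristic exponent of $k$. For a finite extension $K/k$, we write $[K:k]_s$ and $[K:k]_i$ for the separable and inseparable degrees. We let $\eps(K)$ be the least power $\eps$ of $p$ such that $c^\eps$ is separable over $k$ for all $c\in K$; it divides $[K:k]_i$. If $S$ is a stable $k$-representation, then $D=\End(S)$ is a division algebra. Writing $K$ for its centre, we put
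\[\nu(S):=\ind(D)\,\frac{[K:k]_i}{\eps(K)}.\]

\begin{thm}\label{thm_monoid}
Let $k$ be any field and $(Q,I)$ any quiver with relations. For each stable $k$-representation $S$, there is a unique $z_S\in\cM(k)$ such that $\nu(S)z_S=[S]$. The monoid $\cM(k)$ is the free commutative monoid on the points $z_S$, as $S$ runs over the isomorphism classes of stable $k$-representations. A point $\sum_S a_Sz_S$ is the class of a semistable $k$-representation if and only if $\nu(S)$ divides $a_S$ for all $S$.
\end{thm}

The factor $\ind(D)$ is the Brauer obstruction of \cite{HS}. The other factor is a second obstruction, which survives every separable extension of $k$ (Example \ref{ex_insep}). It does not arise on the geometrically stable locus, where we obtain the following statement.

\begin{cor}\label{cor_gs}
For any field $k$, the set $\Mgs_d(k)$ is the disjoint union, over the central division algebras $D$ over $k$ whose index divides $d$, of the sets of isomorphism classes of geometrically stable $D$-representations of dimension $d/\ind(D)$.
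\end{cor}

Sending a point to the corresponding $D$ defines $\cT:\Mgs_d(k)\to\Br(k)$ for every field. For perfect $k$, this is the map of \cite{HS}, up to the choice between left and right $D$-modules. That choice exchanges $D$ and $D^{\mathrm{op}}$ and affects none of our statements.

\subsection{The division algebras which occur}

Let $D$ be a finite-dimensional division algebra over $k$ with centre $K$, and let $e\neq0$ be a dimension vector with $\theta(e)=0$. We denote by $\Sigma(D,e)$ the set of isomorphism classes of stable $k$-representations $S$ such that
\[\End(S)\cong D\quad\text{and}\quad\dim_kS=\ind(D)[K:k]\,e.\]
Every stable representation belongs to one of these sets (see \eqref{eq_X}), so Theorem \ref{thm_monoid} gives a decomposition
\begin{equation}\label{eq_decomp}
\Mss_d(k)\cong\bigsqcup_a\ \prod_{(D,e)}\Sym^{a(D,e)}\Sigma(D,e).
\end{equation}
Here $a$ runs over the finitely supported $\N$-valued functions with $\sum a(D,e)\,\eps(K)[K:k]_s\,e=d$. The next theorem says which terms are non-empty. We write $\langle-,-\rangle$ for the Euler form of $Q$.

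\begin{thm}\label{thm_exist}
Suppose that $I=0$ and that $k$ has at least $2|V|+2$ elements (for instance, $k$ is infinite). Then $\Sigma(D,e)$ is non-empty if and only if the following conditions hold:
\begin{enumerate}
\item there is a stable $\kb$-representation of dimension $e$;
\item $\ind(D)$ divides $e$;
\item the centre of $D$ can be generated, as a $k$-algebra, by $1-\langle e,e\rangle$ elements.
\end{enumerate}
These conditions are necessary over every field.
\end{thm}

Taking $D$ to be central answers \cite[Question 1.5]{HS} over these fields.

\begin{cor}\label{cor_image}
If $I=0$, $|k|\geq2|V|+2$ and the scheme $\Mgs_d$ is non-empty, then
\[\mathrm{Im}\,\cT=\{D\in\Br(k):\ \ind(D)\text{ divides }d\}.\]
In particular, there is a geometrically stable $k$-representation of dimension $d$.
\end{cor}

\subsection{Small finite fields}

Over a finite field, Corollary \ref{cor_image} says that $\Mgs_d$ has a rational point. Some hypothesis is needed for this: in every odd dimension, there is a non-empty $\Mgs_d$ without $\F_2$-points (Example \ref{ex_F2}). For acyclic quivers and indivisible dimension vectors, we can locate the source of such failures. We call a decomposition $d=e+f$ \emph{balanced} if $e$ and $f$ are dimension vectors of non-zero $\theta$-semistable $\kb$-representations and $\langle e,f\rangle=\langle f,e\rangle$.

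\begin{thm}\label{thm_small}
Suppose that $Q$ has no oriented cycles, $I=0$, $d$ is indivisible and $\Mgs_d$ is non-empty. If $d$ has no balanced decomposition, then the conclusion of Corollary \ref{cor_image} holds with no restriction on the size of $k$.
\end{thm}

\subsection{Connections to earlier work and an open question}

Besides \cite{HS}, the closest precedent for Theorem \ref{thm_monoid} is Chenevier's classification of determinants (pseudo-representations) over an arbitrary field \cite[Theorem 2.16]{Chenevier}. The integer $\eps(K)$ already appears there, and the case $\theta=0$ of our theorem should be regarded as a geometric form of his result. To pass to general $\theta$, we invert a matrix of paths, so that stable representations become simple modules; this device is used, for example, in \cite{AL}.

For infinite fields, Corollary \ref{cor_image} rests on a short density argument. It can also be read off from Iyer's work on the unirationality of twisted forms of quiver moduli spaces \cite{Iyer}. Januszewski \cite{Jan} realises central division algebras over number fields and local fields using the two-loop quiver, and Scavia \cite{Scavia} shows that the generic point has index $\gcd(d)$. The additional content of Theorem \ref{thm_exist} lies in the exact condition on the centre, which \eqref{eq_decomp} requires, and in the case of finite fields, where density is not available.

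The number $|\Mgs_d(\F_q)|$ is a polynomial in $q$ \cite{Reineke_count}, computed in \cite{MR}. It is therefore positive once $q$ is large in terms of $(Q,d,\theta)$, but the formula involves cancellation. We obtain a uniform bound by comparing two opposite perturbations of $\theta$. Theorem \ref{thm_small} combines a theorem of Hashimoto \cite{Hashimoto} with a coherent fixed point formula \cite{Fulton}. A related link between Frobenius splittings and point counts, on affine space, is due to Knutson \cite{Knutson}.

We have not been able to decide whether $\F_2$ is the only exceptional field. Our results leave the following question open when $3\leq q\leq2|V|+1$ and Theorem \ref{thm_small} does not apply.

\begin{quest}
If $I=0$ and $\Mgs_d$ is non-empty, does it have an $\F_q$-point for every $q\geq3$?
\end{quest}

\subsection{Structure of the paper}

In \S\ref{sec_prelim}, we collect what we need about the moduli spaces and their semi-invariants. In \S\ref{sec_points}, we prove Theorem \ref{thm_monoid} and Corollary \ref{cor_gs}. Theorem \ref{thm_exist} is proved for infinite fields in \S\ref{sec_infinite} and for finite fields in \S\ref{sec_finite}, which also contains the proof of Theorem \ref{thm_small}.

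\medskip
\noindent\textbf{Notation.} We fix separable and algebraic closures $k^s\subset\kb$ and identify $\Gal_k=\Gal(k^s/k)$ with $\mathrm{Aut}(\kb/k)$. The index of a division algebra $D$ with centre $K$ is $\ind(D)=\sqrt{\dim_KD}$. The Euler form is $\langle d,e\rangle=\sum_vd_ve_v-\sum_ad_{t(a)}e_{h(a)}$, and we write $\theta(W)=\sum_v\theta_v\dim W_v$.

\section{Semistable representations over a field}\label{sec_prelim}

\subsection{The moduli spaces}

A representation $W$ is \emph{semistable} if $\theta(W)=0$ and $\theta(U)\leq0$ for all subrepresentations $U$. It is \emph{stable} if moreover $W\neq0$ and $\theta(U)<0$ for $0\neq U\neq W$. It is \emph{geometrically stable} if $\kb\otimes_kW$ is stable. Slope stability, for any fixed slope, reduces to this convention by changing $\theta$ \cite[\S2.3]{HS}. The semistable representations form an abelian category of finite length, closed under extensions, whose simple objects are the stable ones. A representation is semistable if and only if it is so after a field extension \cite[Proposition 2.4]{HS}.

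Let $\Rep_d\subset\prod_a\Mat_{d_{h(a)}\times d_{t(a)}}$ be the closed subscheme defined by $I$. The group $\G_d=\prod_v\mathbf{GL}_{d_v}$ acts on it through its quotient $\Gbar_d$ by the scalars. Put $\chi_\theta(g)=\prod_v\det(g_v)^{-\theta_v}$, and let $R_\theta$ be the space of functions $f$ on $\Rep_d$ such that $f(g\cdot W)=\chi_\theta(g)f(W)$. We have a GIT quotient
\[\pi:\Rep^{ss}_d\lra\Mss_d=\Proj\bigoplus_{j\geq0}R_{j\theta},\]
whose formation commutes with field extension. A representation is semistable if and only if some element of $R_{j\theta}$ with $j\geq1$ does not vanish on it. Two semistable $\kb$-representations have the same image if and only if they have the same stable factors. For $I=0$, see \cite{King} and \cite[\S2.3]{HS}. The general case follows because, by geometric reductivity, a power of any semi-invariant on $\Rep_d$ extends to the ambient affine space.

Since $\pi\times\pi$ is a categorical quotient, direct sum induces $k$-morphisms $\Mss_d\times\Mss_{d'}\to\Mss_{d+d'}$. Thus $\cM(k)$ is a submonoid of $\cM(\kb)$, which is the free commutative monoid on the stable $\kb$-representations.

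If $I=0$, then $\Rep_d^{gs}\to\Mgs_d$ is a $\Gbar_d$-torsor (see \cite[\S4.1]{HS}). In that case, a non-empty $\Mgs_d$ is smooth and geometrically integral of dimension $1-\langle d,d\rangle$.

\subsection{Determinantal semi-invariants}

Let $a,b\in\N^V$. A matrix $\phi$ whose entries are $k$-linear combinations of paths with suitable endpoints gives, for each representation $W$ over a commutative $k$-algebra, a linear map
\[W(\phi):\bigoplus_vW_v^{a_v}\lra\bigoplus_vW_v^{b_v}.\]

\begin{defn}
We call $\phi$ a \emph{test matrix} if $a-b=j\theta$ for some $j\geq1$.
\end{defn}

For such a matrix, the function $W\mapsto\det W(\phi)$ lies in $R_{j\theta}$. By a theorem of Domokos and Zubkov \cite{DZ}, the semi-invariants of any quiver over an infinite field are spanned by determinants of matrices of paths. Hence, \emph{if $k$ is infinite and $W$ is a semistable $k$-representation, then $W(\phi)$ is invertible for some test matrix $\phi$}. Indeed, the weight of the determinant fixes $a_v-b_v$ when $W_v\neq0$, and at the other vertices we may choose $a_v$ and $b_v$ freely.

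Fix a test matrix $\phi$. Let $\Lambda$ be the free $k$-algebra with one generator for each vertex, each arrow and each block of $W(\phi)^{-1}$. Whenever $W(\phi)$ is invertible, $\Lambda$ acts on $|W|:=\bigoplus_vW_v$, with the vertices acting as projections. This action is compatible with base change and direct sums. The morphisms between two such representations are exactly the linear maps which commute with $\Lambda$.

\begin{lemma}\label{lem_Lambda}
Let $W$ be a representation over a field $L\supset k$ with $W(\phi)$ invertible. Then $W$ is semistable, and the $L\otimes_k\Lambda$-submodules of $|W|$ are the subrepresentations $U$ with $\theta(U)=0$.
\end{lemma}

\begin{proof}
For a subrepresentation $U$, the map $U(\phi)$ is injective. The dimension of its source minus that of its target is $j\theta(U)$. So $\theta(U)\leq0$, with equality if and only if $U(\phi)$ is bijective. The latter condition says that the blocks of $W(\phi)^{-1}$ preserve $U$.
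\end{proof}

\section{Rational points of the semistable moduli space}\label{sec_points}

In this section, the ideal $I$ is arbitrary.

\subsection{Separably closed fields}

\begin{lemma}\label{lem_sep}
Suppose that $k=k^s$, and let $S$ be a stable $k$-representation. Then $K=\End(S)$ is a finite purely inseparable field extension of $k$, and $X_S:=\kb\otimes_KS$ is stable. We have $[S]=[K:k]\,[X_S]$ in $\cM(\kb)$. The assignment $S\mapsto X_S$ is a bijection between the isomorphism classes of stable representations over $k$ and over $\kb$.
\end{lemma}

\begin{proof}
The centre of $\End(S)$ is a finite extension of $k$, so it is separably closed and has trivial Brauer group. Thus $\End(S)=K$ is a field, which embeds uniquely in $\kb$. As $k$ is infinite, we can choose a test matrix with $S(\phi)$ invertible. By Lemma \ref{lem_Lambda}, $|S|$ is a simple $\Lambda$-module with endomorphism ring $K$. By the density theorem, $\Lambda$ surjects onto $\End_K(|S|)$. Therefore $|X_S|$ is a simple $\kb\otimes_k\Lambda$-module, and $X_S$ is stable.

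If $Y$ is a representation over a finite extension $L/k$, a composition series of the local ring $\kb\otimes_kL$ exhibits $\kb\otimes_kY$ as an iterated extension of $[L:k]$ copies of $\kb\otimes_LY$. Taking $Y=S$ and $L=K$ gives the formula for $[S]$.

Any stable $\kb$-representation $X$ is of the form $\kb\otimes_LY$ with $L/k$ finite. By the previous paragraph, $Y$ is semistable as a $k$-representation, and every stable factor of $\kb\otimes_kY$ is isomorphic to $X$. So $X\cong X_S$ for any stable $k$-subrepresentation $S\subset Y$. Finally, $X_S$ is a direct sum of copies of $S$ as a $kQ$-module. Hence $X_S\cong X_{S'}$ implies $\Hom(S,S')\neq0$, and so $S\cong S'$.
\end{proof}

\begin{prop}\label{prop_sep}
Suppose that $k=k^s$. Let $S_1,\dots,S_r$ be pairwise non-isomorphic stable $k$-representations, with $K_i=\End(S_i)$, and let $n_i\geq1$. Then $z=\sum_in_i[X_{S_i}]$ is $k$-rational if and only if $\eps(K_i)$ divides $n_i$ for all $i$.
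\end{prop}

\begin{proof}
We may assume that $p>1$. Let $d$ be the dimension vector of $z$.

Suppose that $z$ is $k$-rational. Choose a test matrix $\phi$ which is invertible on $\bigoplus_iS_i$, and let $f$ be the corresponding semi-invariant on $\Rep_d$. The $|S_i|$ are pairwise non-isomorphic simple $\Lambda$-modules, so the map
\[\Lambda\lra\prod_i\End_{K_i}(|S_i|)\]
is surjective. Fix $i$ and $c\in K_i$. Choose $\lambda\in\Lambda$ acting on $|S_i|$ as $c$ times an idempotent of rank one over $K_i$, and as zero on the other $|S_j|$.

The coefficients of the characteristic polynomial of $\lambda$ are invariant regular functions on $\{f\neq0\}\subset\Rep_d$. They are therefore regular functions, defined over $k$, on the affine neighbourhood $\{f\neq0\}\subset\Mss_d$ of $z$. We evaluate them at $z$ using the representation $\bigoplus_jX_{S_j}^{n_j}$. This shows that $(T-c)^{n_i}$, multiplied by a power of $T$, belongs to $k[T]$. Write $n_i=p^sn'$ with $p\nmid n'$. Then $(T^{p^s}-c^{p^s})^{n'}\in k[T]$, so $n'c^{p^s}\in k$. As $c$ was arbitrary, $\eps(K_i)$ divides $p^s$.

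For the converse, it suffices to show that $\eps[X_S]$ is $k$-rational, where $K=\End(S)$ and $\eps=\eps(K)$. The $\eps$-fold tensor product $B=K\otimes_k\dots\otimes_kK$ is a local Artinian ring, whose residue map is the multiplication $\mu:B\to K$. Let $\iota_1,\dots,\iota_\eps:K\to B$ be the inclusions of the factors, and consider the family
\[W=\bigoplus_{i=1}^{\eps}B\otimes_{\iota_i,K}S.\]
Its geometric fibre is $X_S^{\eps}$, so it defines a morphism from $\Spec B$ to the moduli space. Permuting the factors of $B$ does not change the isomorphism class of $W$, and hence does not change this morphism. Thus the local ring at the image point maps into the ring of symmetric tensors $B^{\mathfrak S_\eps}$.

It remains to see that $\mu(B^{\mathfrak S_\eps})\subset k$. Let $b_1,\dots,b_l$ be a $k$-basis of $K$. The symmetric tensors are spanned by the orbit sums of the tensors $b_1^{\otimes r_1}\otimes\dots\otimes b_l^{\otimes r_l}$ with $\sum_ir_i=\eps$. The image of such an orbit sum is
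\[\binom{\eps}{r_1,\dots,r_l}b_1^{r_1}\cdots b_l^{r_l}.\]
Since $\eps$ is a power of $p$, this vanishes unless some $r_i$ equals $\eps$. In that case, it is $b_i^\eps\in k$.
\end{proof}

\subsection{Galois descent}

Now let $k$ be arbitrary.

\begin{lemma}\label{lem_galois}
Let $S$ be a stable $k$-representation whose endomorphism algebra $D$ has centre $K$ and index $m$. Then
\[k^s\otimes_kS\cong\bigoplus_{\sigma\in\Hom_k(K,\kb)}S_\sigma^{m},\]
where the $S_\sigma$ are pairwise non-isomorphic stable $k^s$-representations and $\End(S_\sigma)$ is the compositum $k^s\sigma(K)$. The assignment $S\mapsto\{S_\sigma\}$ is a bijection from the isomorphism classes of stable $k$-representations to the $\Gal_k$-orbits of isomorphism classes of stable $k^s$-representations.
\end{lemma}

\begin{proof}
The socle of $k^s\otimes_kS$ in the category of semistable representations is non-zero and Galois invariant. It descends to a non-zero subrepresentation of $S$ on which $\theta$ vanishes, which must be $S$. So $k^s\otimes_kS$ is polystable. Its endomorphism algebra is
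\[k^s\otimes_kD\cong\prod_\sigma\Mat_m(k^s\sigma(K)),\]
which gives the decomposition. The group $\Gal_k$ permutes these factors transitively, so the $S_\sigma$ form one orbit. Non-isomorphic $S$ give disjoint orbits, because $\Hom$ commutes with field extension.

Finally, any stable $k^s$-representation is of the form $k^s\otimes_LY$ with $L/k$ finite Galois, and $k^s\otimes_kY$ is a direct sum of its conjugates. So $Y$ is semistable over $k$, and any stable $k$-subrepresentation of $Y$ gives the required orbit.
\end{proof}

Put $X_\sigma:=X_{S_\sigma}$. Since $[k^s\sigma(K):k^s]=[K:k]_i$, Lemmas \ref{lem_sep} and \ref{lem_galois} give
\begin{equation}\label{eq_X}
\kb\otimes_{\sigma,K}S\cong X_\sigma^m,\qquad\dim_kS=m[K:k]\dim X_\sigma,\qquad[S]=m[K:k]_i\sum_\sigma[X_\sigma].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_monoid}]
By these two lemmas, the sets $\{X_\sigma\}$ attached to the different $S$ are exactly the $\Gal_k$-orbits of stable $\kb$-representations. Define
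\begin{equation}\label{eq_z}
z_S:=\eps(K)\sum_\sigma[X_\sigma]\in\cM(\kb).
\end{equation}
By \eqref{eq_X}, this is the unique element of the free monoid $\cM(\kb)$ such that $\nu(S)z_S=[S]$.

We have $\cM(k)=\cM(k^s)^{\Gal_k}$. A point $\sum_Xn_X[X]$ of $\cM(\kb)$ is Galois invariant if and only if $n_X$ is constant on each orbit. The extensions $k^s\sigma(K)/k^s$ and $K/k$ have the same invariant $\eps$. So, by Proposition \ref{prop_sep}, the point lies in $\cM(k^s)$ if and only if each coefficient $n_{X_\sigma}$ is divisible by the corresponding $\eps(K)$. Hence $\cM(k)$ is freely generated by the $z_S$. The last assertion follows because the class of a semistable $k$-representation is the sum of the classes $[S]=\nu(S)z_S$ of its stable factors.
\end{proof}

\subsection{Representations over division algebras}

Let $D$ be a central division algebra over $k$ of index $m$. A \emph{$D$-representation} $W$ is a representation in finite-dimensional left $D$-modules. As $\kb\otimes_kD\cong\Mat_m(\kb)$, we have $\kb\otimes_kW\cong X^m$ for a $\kb$-representation $X$ of dimension $m\dim_DW$. Following \cite[\S3.2]{HS}, we call $W$ a \emph{geometrically stable $D$-representation} if $X$ is stable.

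\begin{proof}[Proof of Corollary \ref{cor_gs}]
By \eqref{eq_z}, the geometrically stable $k$-points are the $z_S$ for which $\eps(K)[K:k]_s=1$, that is, $K=k$. By \eqref{eq_X}, such an $S$ is a geometrically stable $D$-representation for $D=\End(S)$, and $z_S$ has dimension $m\dim_DS$. By the Skolem--Noether theorem, the isomorphism class of this $D$-representation does not depend on the identification of $D$ with $\End(S)$.

Conversely, let $W$ be a geometrically stable $D$-representation, with $\kb\otimes_kW\cong X^m$. As a $k$-representation, $W$ is semistable. Its endomorphism algebra contains $D$ and has dimension $m^2$, so it equals $D$. If $0\neq U\subset W$ is a $k$-subrepresentation with $\theta(U)=0$, then $\kb\otimes_kU$ is a direct sum of copies of $X$. Hence $\Hom(W,U)\neq0$. Every non-zero endomorphism of $W$ is invertible, so $U=W$. Thus $W$ is stable as a $k$-representation.
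\end{proof}

\begin{prop}\label{prop_closed}
Let $D$ be a finite-dimensional division algebra over $k$ with centre $K$. Then $\Sigma(D,e)\neq\emptyset$ if and only if there is a point $y\in\Mgs_e(K)$ of type $D\in\Br(K)$ which is not defined over any proper subextension of $K/k$.
\end{prop}

\begin{proof}
Let $S\in\Sigma(D,e)$. As a $K$-representation, $S$ is stable with central endomorphism algebra $D$. It defines a point $y_S\in\Mgs_e(K)$ of type $D$, and $\sigma(y_S)=[X_\sigma]$ by \eqref{eq_X}. Suppose that $y_S$ is defined over $L$, with $k\subset L\subset K$. Then $S$ is also a stable $L$-representation with endomorphism algebra $D$. We apply Theorem \ref{thm_monoid} over $L$, embedded in $\kb$ by $\sigma$. The $L$-rational point $[X_\sigma]$ must be the generator attached to $S$, and \eqref{eq_z} then forces $K=L$.

Conversely, given $y$, let $x$ be the underlying closed point, so that $y$ identifies the residue field of $x$ with $K$. The $\kb$-points above $x$ form the orbit $\{X_\sigma\}$ of some stable $k$-representation $S$. By the first paragraph, $y_S$ identifies the same residue field with the centre of $\End(S)$, and has type $\End(S)$. Hence $\End(S)\cong D$ as $k$-algebras, and $S\in\Sigma(D,e)$ by \eqref{eq_X}.
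\end{proof}

Theorem \ref{thm_monoid} also characterises the fields over which no obstruction ever occurs.

\begin{cor}
The following conditions on $k$ are equivalent.
\begin{enumerate}
\item For all $(Q,I,\theta,d)$, every point of $\Mss_d(k)$ is the class of a $k$-representation.
\item We have $[k:k^p]\leq p$, and $\Br(K)=0$ for all finite extensions $K/k$.
\end{enumerate}
\end{cor}

\begin{proof}
Every finite-dimensional division algebra $D$ over $k$ is the endomorphism algebra of a stable representation: take a quiver with one vertex and $\theta=0$, and let the loops act on $D$ by right multiplication by a basis. So (1) says that $\ind(D)=1$ and $\eps(K)=[K:k]_i$ for every $D$. If $[k:k^p]\leq p$, then every finite extension of $k$ is simple, and the second equality holds. Otherwise, it fails for $K=k(a^{1/p},b^{1/p})$, where $a,b\in k$ are $p$-independent.
\end{proof}

\begin{ex}\label{ex_insep}
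Let $k=\F_p(a,b)$, let $Q$ be the two-loop quiver and let $\theta=0$. Consider $S=k(a^{1/p},b^{1/p})$, with the loops acting by $a^{1/p}$ and $b^{1/p}$. It has dimension $p^2$ and $\nu(S)=p$. So the pair of scalar matrices $(a^{1/p}\mathrm{Id}_p,b^{1/p}\mathrm{Id}_p)$ defines the $k$-rational point $z_S$. The representation $k^s\otimes_kS$ is still stable with $\nu=p$, so $z_S$ does not come from a $k^s$-representation. For $p=2$, this is the point
\[\tr X=\tr Y=\tr XY=0,\qquad\det X=a,\qquad\det Y=b.\]
Note also that $k^s\otimes_kS$ is not geometrically stable. Thus the lemma on separably closed fields in \cite[\S3.2]{HS}, which we do not use, requires the field to be perfect.
\end{ex}

\section{Stable representations with prescribed endomorphisms}\label{sec_infinite}

From now on, $I=0$. In this section, $D$ has centre $K$ and index $m$, and $N=1-\langle e,e\rangle$.

\subsection{The necessary conditions}

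\begin{proof}[Proof of necessity in Theorem \ref{thm_exist}]
Let $S\in\Sigma(D,e)$. Then $X_\sigma$ is stable of dimension $e$, which gives (1). Each $S_v$ is a $D$-module, so $m^2$ divides $\dim_KS_v=me_v$. This gives (2).

By Proposition \ref{prop_closed}, $K$ is the residue field of a closed point of $\Mgs_e$, which is smooth and geometrically integral of dimension $N$. If $N=0$, then $K=k$. If $N\geq1$, then $\Omega_{K/k}$ is a quotient of an $N$-dimensional $K$-vector space, so it is spanned by $dc_1,\dots,dc_N$ for some $c_i\in K$. Thus $K$ is separable over $k(c_1,\dots,c_N)$. It is purely inseparable over the maximal separable subextension $k(b)$ of $K/k$. Hence $K=k(b,c_1,\dots,c_N)$. Since $b$ is separable, $k(b,c_1)$ is simple over $k$ by the primitive element theorem. This gives (3).
\end{proof}

\subsection{Existence over infinite fields}

We use the twisted representation space of \cite[\S3.2]{HS}, together with a Weil restriction which controls the residue field.

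\begin{proof}[Proof of sufficiency in Theorem \ref{thm_exist} for infinite $k$]
By (2), we can form the $K$-vector space
\[E=\bigoplus_{a\in A}\Hom_D\big(D^{e_{t(a)}/m},D^{e_{h(a)}/m}\big),\]
which we regard as an affine space over $K$. A splitting of $D$ over $K^s$ gives an isomorphism $E_{K^s}\cong\Rep_{e,K^s}$. By the Skolem--Noether theorem, its Galois conjugates differ from it by the action of elements of $\G_e(K^s)$. So the geometrically stable locus and its quotient map descend to an open subscheme $E^{gs}\subset E$ and a smooth surjective morphism
\[\pi_D:E^{gs}\lra\Mgs_{e,K}.\]
The $K$-points of $E^{gs}$ are geometrically stable $D$-representations, and their images have type $D$.

By (1), there is a non-empty open subscheme $U\subset\Mgs_e$ with an \'etale $k$-morphism $U\to\A^N_k$. Let $E'=\pi_D^{-1}(U_K)$, and let $F:E'\to\A^N_K$ be the resulting smooth morphism. Weil restriction along a finite extension, separable or not, preserves open immersions and smooth morphisms of quasi-projective schemes \cite[Proposition A.5.2]{CGP}. So $\Res_{K/k}E'$ is open in an affine space over $k$. It is non-empty because $K$ is infinite. The morphism
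\[\Res_{K/k}F:\Res_{K/k}E'\lra\Res_{K/k}\A^N_K\]
is smooth with irreducible target, and hence dominant.

A tuple in $K^N$ generates $K$ as a $k$-algebra if and only if the monomials of degree less than $[K:k]$ in its entries span $K$. This rank condition defines an open subscheme of $\Res_{K/k}\A_K^N$, which is non-empty by (3). Its preimage is a non-empty open subscheme of an affine space over the infinite field $k$, so it has a $k$-point. We obtain $w\in E'(K)$ such that the coordinates of $F(w)$ generate $K$. Then $\pi_D(w)$ has type $D$ and is defined over no proper subextension. We conclude by Proposition \ref{prop_closed}.
\end{proof}

\begin{ex}
Let $k=\mathbb R$, let $Q$ have three arrows $1\to2$ and let $\theta=(1,-1)$. Place $\mathbb H$ at both vertices, and let the arrows act by right multiplication by $1,i,j$. Since $i$ and $j$ generate $\mathbb C\otimes\mathbb H\cong\Mat_2(\mathbb C)$, this gives a point of $\Mgs_{(2,2)}(\mathbb R)$ of type $\mathbb H$. So the second part of \cite[Question 1.5]{HS}, on quivers without oriented cycles, has a negative answer.
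\end{ex}

\section{Rational points over finite fields}\label{sec_finite}

By Corollary \ref{cor_gs} and Wedderburn's theorem, $\Mgs_d(\F_q)$ is the set of isomorphism classes of geometrically stable $\F_q$-representations of dimension $d$.

Throughout this section, $d\neq0$. We fix $\eta\in\Z^V$ such that $\eta(d)=0$, and $\eta(e)\neq0$ whenever $0\leq e\leq d$ and $e$ is not proportional to $d$.

\subsection{The proportion of stable representations}

Put
\[u=q^{-1},\qquad\beta=1-\frac{|V|}{q-1},\qquad\varphi_e(T)=\prod_{v\in V}\prod_{i=1}^{e_v}(1-T^i).\]
For every dimension vector $e$, we have
\begin{equation}\label{eq_phi}
\frac{|\Rep_e(\F_q)|}{|\G_e(\F_q)|}=\frac{q^{-\langle e,e\rangle}}{\varphi_e(u)}\qquad\text{and}\qquad\varphi_e(u)\geq1-|V|\sum_{i\geq1}u^i=\beta.
\end{equation}

\begin{lemma}\label{lem_ss}
Let $\vartheta\in\Z^V$, and suppose that there is a $\vartheta$-semistable $\overline{\F}_q$-representation of dimension $d$. Then the proportion of $\vartheta$-semistable points in $\Rep_d(\F_q)$ is at least $\varphi_d(u)/(1-u)$.
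\end{lemma}

\begin{proof}
In this proof, semistability refers to the slope $\vartheta(e)/\sum_ve_v$, so that it makes sense for all $e\neq0$. Let
\[P_e(T)=\sum_{i\geq0}\dim H^{2i}_{\G_e(\mathbb C)}\big(\Rep_e^{ss}(\mathbb C);\mathbb Q\big)\,T^i.\]
The odd cohomology vanishes and the Harder--Narasimhan stratification is equivariantly perfect \cite[\S\S5--6]{FR}. Therefore
\[\frac1{\varphi_e(T)}=\sum_{e=e^1+\dots+e^s}T^{-\sum_{i<j}\langle e^i,e^j\rangle}\prod_{i=1}^sP_{e^i}(T),\]
where the $e^i$ are non-zero and have strictly decreasing slopes. In particular, $P_e$ is bounded coefficientwise by $1/\varphi_e$, so it converges for $|T|<1$. Counting the points of the Harder--Narasimhan strata shows that the numbers
\[q^{\langle e,e\rangle}\,|\Rep^{ss}_e(\F_q)|/|\G_e(\F_q)|\]
satisfy the same recursion with $T=u$ \cite{Reineke_HN,Reineke_count}. The recursion has a unique solution, so the proportion in the statement equals $\varphi_d(u)P_d(u)$.

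Applying this to a large finite extension of $\F_q$ shows that $P_d\neq0$. Thus $\Rep_d^{ss}(\mathbb C)$ has a point, which is fixed by the scalars $\mathbb C^\times$. If $d_v>0$, the first Chern class of the tautological bundle at $v$ restricts to a non-zero element of $H^2_{\mathbb C^\times}(\mathrm{pt};\mathbb Q)$. All its powers are therefore non-zero. So every coefficient of $P_d$ is at least $1$, and $P_d(u)\geq1/(1-u)$.
\end{proof}

\begin{prop}\label{prop_count}
Suppose that $\Mgs_d\neq\emptyset$ and $q>|V|+1$. Then the proportion $\rho(q)$ of geometrically stable points in $\Rep_d(\F_q)$ satisfies
\[\rho(q)\geq\frac{2\beta}{1-u}-1-\frac u\beta-u^2.\]
\end{prop}

\begin{proof}
Write $d=\ell d_0$ with $d_0$ indivisible. Let $\theta^\pm=L\theta\pm\eta$, where $L$ is an integer such that $L>|\eta(e)|$ for all $0\leq e\leq d$. A $\theta$-stable representation of dimension $d$ is stable for both $\theta^+$ and $\theta^-$. Let $\Omega\subset\Rep_d(\F_q)$ be the set of points which are semistable for both parameters. By Lemma \ref{lem_ss} and \eqref{eq_phi}, its proportion is at least $2\beta/(1-u)-1$.

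If $W\in\Omega$, then every subrepresentation $U$ of $\overline{\F}_q\otimes W$ satisfies $L\theta(U)\leq-|\eta(U)|$. So $W$ is $\theta$-semistable, and $\theta(U)=0$ implies $\dim U\in\N d_0$. If $\ell=1$, then every point of $\Omega$ is geometrically stable and we are done.

Assume that $\ell\geq2$, and put $c=-\langle d_0,d_0\rangle$. Since $\dim\Mgs_d=1+c\ell^2\geq0$, we have $c\geq0$.

Suppose first that $c=0$ and that some $W\in\Omega$ is not geometrically stable. The $\theta^+$-stable factors of $\overline{\F}_q\otimes W$ then have dimensions $\ell_1d_0,\dots,\ell_sd_0$ with $s\geq2$. The moduli spaces of $\theta^+$-stable representations of these dimensions are curves. So we can choose pairwise non-isomorphic $\theta^+$-stable representations $Y_1,\dots,Y_s$ over $\overline{\F}_q$ with these dimensions. Put $Y'=Y_2\oplus\dots\oplus Y_s$. Then $\Hom(Y_1,Y')=0$, and so $\Ext^1(Y_1,Y')=0$ because $c=0$. Consider the smooth variety of pairs consisting of a point of $\Rep_d$ and a subrepresentation of dimension $\ell_1d_0$. Its projection to $\Rep_d$ is proper, and the cokernel of the differential at $(Y_1\oplus Y',Y_1)$ is $\Ext^1(Y_1,Y')$ (\emph{cf.}\ \cite[\S3]{Schofield}). The projection is therefore surjective, contradicting $\Mgs_d\neq\emptyset$. So we are also done if $c=0$.

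Now let $c\geq1$, and suppose that $W\in\Omega$ is not geometrically stable. There are two cases.

(i) If $W$ is not stable, then it has an $\F_q$-subrepresentation of dimension $e=jd_0$ with $0<j<\ell$. Put $f=d-e$. A given graded subspace of dimension $e$ is preserved by a proportion $q^{-\sum_ae_{t(a)}f_{h(a)}}$ of all representations. Summing over these subspaces, the proportion of representations with a subrepresentation of dimension $e$ is at most
\[q^{\langle e,f\rangle}\frac{\varphi_d(u)}{\varphi_e(u)\varphi_f(u)}\leq\frac{u^{j(\ell-j)}}{\beta}.\]
Here we used $\varphi_d(u)\leq\varphi_f(u)$. The sum over $j$ is at most $(\ell-1)u^{\ell-1}/\beta\leq u/\beta$.

(ii) If $W$ is stable, then $\End(W)=\F_{q^r}$, and $r\geq2$ by \eqref{eq_X}. So $r$ divides $\ell$, and $W$ comes from an $\F_{q^r}$-representation of dimension $d/r$. The underlying graded vector space has $|\G_d(\F_q)|/|\G_{d/r}(\F_{q^r})|$ structures over $\F_{q^r}$. By \eqref{eq_phi}, the proportion of such $W$ is at most
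\[u^{c\ell^2(1-1/r)}\frac{\varphi_d(u)}{\varphi_{d/r}(u^r)}\leq u^{\ell},\]
since the factors of $\varphi_{d/r}(u^r)$ are among those of $\varphi_d(u)$. The sum over $r$ is at most $(\ell-1)u^\ell\leq u^2$.

Subtracting the two contributions proves the proposition.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm_exist} for finite $k$]
Let $k=\F_q$ with $q\geq2|V|+2\geq4$. We have $D=\F_{q^r}$ for some $r$. We apply Proposition \ref{prop_count} with $d=e$ and put $N=1-\langle d,d\rangle$. The bound on $q$ gives $\beta\geq\frac1{2(1-u)}$, so
\[\rho(q)\geq\frac1{(1-u)^2}-1-2u(1-u)-u^2\geq4u^2>0.\]
This settles the case $r=1$.

Now let $r\geq2$, so that $N\geq1$ by (3). A geometrically stable $\F_q$-representation has $q-1$ automorphisms. Hence $|\Mgs_d(\F_q)|=\rho(q)q^N(1-u)/\varphi_d(u)$. As $1/2\leq\varphi_d(u)\leq1-u$, we obtain
\[\rho(q)q^N\leq|\Mgs_d(\F_q)|\leq2q^N,\]
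and the same holds for all powers of $q$. Over $\F_{q^r}$, the quantities $\beta$ and $u$ satisfy $\beta\geq9/10$ and $u\leq1/16$. Proposition \ref{prop_count} then gives
\[\rho(q^r)\geq\tfrac45+u\left(\tfrac95-\tfrac{10}9-\tfrac1{16}\right)>\tfrac45.\]
On the other hand, the number of points defined over proper subextensions of $\F_{q^r}/\F_q$ is at most
\[\sum_{1\leq j\leq r/2}2q^{jN}\leq\tfrac83q^{rN/2}\leq\tfrac23q^{rN}.\]
So some $\F_{q^r}$-point is defined over no proper subextension, and Proposition \ref{prop_closed} applies.
\end{proof}

Corollary \ref{cor_image} follows from Theorem \ref{thm_exist} and Proposition \ref{prop_closed} with $K=k$.

\subsection{Frobenius splitting and the canonical stability parameter}

We now assume that $Q$ has no oriented cycles and that $d$ is indivisible, and we work over the prime field $\F_p$. The \emph{canonical stability parameter} of $d$ is
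\[\kappa(e)=\langle d,e\rangle-\langle e,d\rangle.\]
The character $\chi_\kappa$ is the determinant of the action of $\G_d$ on the vector space $\Rep_d$.

We call $\vartheta\in\Z^V$ \emph{generic} if $\vartheta(d)=0$, if $\vartheta(e)\neq0$ for all $0\leq e\leq d$ other than $0$ and $d$, and if its moduli space $M_\vartheta=\Proj\bigoplus_{j\geq0}R_{j\vartheta}$ is non-empty. For such $\vartheta$, semistability and geometric stability agree in dimension $d$. Thus $M_\vartheta$ is a smooth, projective, geometrically integral variety of dimension $N=1-\langle d,d\rangle$. We use the following results.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If some representation of dimension $d$ is geometrically stable for some parameter, then the general one is $\kappa$-stable. See \cite[Theorem 6.1]{Schofield}, and \cite{CB} for the independence of the characteristic.
\item The ring of semi-invariants $R=\bigoplus_\vartheta R_\vartheta$ is strongly $F$-regular. Over $\overline{\F}_p$, this is the main theorem of \cite{Hashimoto}, which applies because $\cO(\Rep_d)$ has a good filtration for $\prod_v\mathbf{SL}_{d_v}$ (see \cite[\S3]{DM}). It descends to $\F_p$, because direct summands of strongly $F$-regular rings are strongly $F$-regular \cite{HH}.
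\item If a projective variety $M$ is the $\Proj$ of a strongly $F$-regular graded ring, then $H^i(M,\cO_M)=0$ for $i>0$ \cite[\S\S3--4]{Smith}.
\item Let $\mathcal F$ be a coherent sheaf on a projective $\F_p$-scheme $M$. Let $\tau:\mathcal F\to\mathcal F$ be additive, with $\tau(a\alpha)=a^p\tau(\alpha)$ for local functions $a$ and local sections $\alpha$. Then, by \cite{Fulton},
\[\sum_{x\in M(\F_p)}\tr(\tau\mid\mathcal F(x))=\sum_i(-1)^i\tr(\tau\mid H^i(M,\mathcal F)).\]
\end{enumerate}

\begin{prop}\label{prop_split}
For every generic $\vartheta$, there is an $\F_p$-representation of dimension $d$ which is both geometrically $\vartheta$-stable and $\kappa$-semistable.
\end{prop}

\begin{proof}
We may assume that $d_v>0$ for all $v$ and that $|V|\geq2$. We first construct a section of $\omega^{1-p}$ on $M_\vartheta$. We then show that it vanishes at all $\kappa$-unstable points, but not at all rational points.

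\emph{Step 1: the section.} By (b), there is a Frobenius splitting of $R$, that is, an additive map $\psi:R\to R$ with $\psi(a^pb)=a\psi(b)$ and $\psi(1)=1$. Replacing $\psi$ by its homogeneous part, we may assume that $\psi(R_{p\xi})\subset R_\xi$ for all weights $\xi$. Extend $\psi$ to fractions by $\psi(a/b)=\psi(ab^{p-1})/b$. This extension preserves the coordinate rings of the standard affine charts of $M_\vartheta$, so it defines a Frobenius splitting of $M_\vartheta$ for every generic $\vartheta$. By duality for the Frobenius morphism \cite[\S1.3]{BK}, there is a unique $s_\vartheta\in H^0(M_\vartheta,\omega^{1-p})$ such that
\begin{equation}\label{eq_cartier}
C(a\,s_\vartheta\,\alpha^p)=\psi(a)\,\alpha
\end{equation}
for local functions $a$ and local sections $\alpha$ of $\omega$. Here $C$ is the Cartier operator.

\emph{Step 2: vanishing at $\kappa$-unstable points.} The map $\Rep_d^{\vartheta-ss}\to M_\vartheta$ is a $\Gbar_d$-torsor, and $\Gbar_d$ acts trivially on the determinant of its Lie algebra. So $\omega^{-1}$ pulls back to the trivial line bundle linearised by $\chi_\kappa$. Thus $s_\vartheta$ corresponds to a regular function on $\Rep_d^{\vartheta-ss}$ which is semi-invariant of weight $(p-1)\kappa$. Any two of the varieties $M_\vartheta$ share a dense open subset, on which their splittings agree because both come from $\psi$. Hence all these functions define the same rational function $f$ on $\Rep_d$.

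By (a), the parameter $\vartheta_0=L\kappa+\eta$ is generic for large $L$, and there is a projective birational morphism
\[M_{\vartheta_0}\lra M_\kappa:=\Proj\bigoplus_{j\geq0}R_{j\kappa}\]
onto a normal variety. For $j$ large and sufficiently divisible, $\omega^{-j}$ is the pullback of the line bundle $\cO(j)$, and therefore
\[H^0(M_{\vartheta_0},\omega^{-j})=H^0(M_\kappa,\cO(j))=R_{j\kappa}.\]
So $f^j\in R_{j(p-1)\kappa}$ for some $j\geq1$. Consequently, every point of $M_\vartheta$ at which $s_\vartheta$ does not vanish is $\kappa$-semistable.

\emph{Step 3: non-vanishing at a rational point.} We have $R_0=\F_p$, and $R$ is a domain with only constant units. As $R_{j\vartheta}\neq0$ for some $j>0$, it follows that $R_{j\vartheta}=0$ for $j<0$. So $\bigoplus_{j\geq0}R_{j\vartheta}$ is a direct summand of $R$, and is strongly $F$-regular. By (c) and Serre duality, $H^i(M_\vartheta,\omega)$ vanishes for $i\neq N$ and is one-dimensional for $i=N$.

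Define $\tau:\omega\to\omega$ by $\tau(\alpha)=s_\vartheta\alpha^p$. By \eqref{eq_cartier}, $C\circ\tau$ is the identity, so $\tau$ is injective on $H^N(M_\vartheta,\omega)$. The right side of the formula in (d) is therefore non-zero. Hence $s_\vartheta(x)\neq0$ for some $x\in M_\vartheta(\F_p)$. This point is the class of a geometrically $\vartheta$-stable $\F_p$-representation, which is $\kappa$-semistable by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_small}]
Infinite fields are covered by Corollary \ref{cor_image}. For a finite field of characteristic $p$, it suffices to find a geometrically $\theta$-stable representation over $\F_p$. Choose an integer $L$ larger than $|\kappa(e)|$ and $|\eta(e)|$ for all $0\leq e\leq d$, and put
\[\vartheta=L^2\theta-L\kappa+\eta.\]
The sign of $\vartheta(e)$ is that of the first non-zero entry of $(\theta(e),-\kappa(e),\eta(e))$. So every $\theta$-stable representation of dimension $d$ is $\vartheta$-stable, and $\vartheta$ is generic.

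Let $W$ be given by Proposition \ref{prop_split}, and let $U$ be a proper non-zero subrepresentation of $\overline{\F}_p\otimes W$, of dimension $e$. Since $\vartheta(e)<0$, we have $\theta(e)\leq0$; thus $W$ is $\theta$-semistable. Suppose that $\theta(e)=0$. Then $\kappa(e)\geq0$, whereas $\kappa(e)\leq0$ because $W$ is $\kappa$-semistable. Hence
\[0=\kappa(e)=\langle d-e,e\rangle-\langle e,d-e\rangle.\]
Both $U$ and the quotient by $U$ are $\theta$-semistable, so $d=e+(d-e)$ is balanced, contrary to the hypothesis. Therefore $W$ is geometrically $\theta$-stable.
\end{proof}

\subsection{Moduli spaces without points over the field with two elements}

We end by showing that neither the hypothesis on $|k|$ in Corollary \ref{cor_image} nor the hypothesis on balanced decompositions in Theorem \ref{thm_small} can simply be dropped.

\begin{ex}\label{ex_F2}
Let $r\geq2$ be even. Let $Q$ have vertices $0,1,\dots,r+1,\infty$, an arrow $i\to0$ for each $1\leq i\leq r+1$, and an arrow $0\to\infty$. Take $d_0=r$ and $d_v=1$ for $v\neq0$. Take $\theta_0=\theta_\infty=-1$ and $\theta_i=1$ for $1\leq i\leq r+1$. A representation consists of vectors $v_1,\dots,v_{r+1}\in k^r$ and a linear form $\xi$ on $k^r$.

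It is stable if and only if any $r$ of the $v_i$ are linearly independent and $\xi(v_i)\neq0$ for all $i$. Indeed, if either condition fails, then the vertices $i$ involved generate a proper non-zero subrepresentation with $\theta\geq0$. Conversely, assume both conditions, and let $U\neq0$ be a subrepresentation containing exactly $j$ of the spaces at $1,\dots,r+1$. If $j=0$, then $\theta(U)<0$. If $1\leq j\leq r$, then $\theta(U)\leq j-j-1<0$. If $j=r+1$, then $U$ is the whole representation.

Thus $\Mgs_d$ is non-empty, of dimension $1-\langle d,d\rangle=r-1$. Over $\F_2$, the two conditions force $v_1+\dots+v_{r+1}=0$ and $\xi(v_i)=1$ for all $i$. This is impossible since $r+1$ is odd, so $\Mgs_d(\F_2)=\emptyset$. For $r=2$, the moduli space is the projective line with three rational points removed.
\end{ex}

\end{document}
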